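\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{subsection}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\Gm}{\mathbb G_m}

\begin{document}

\title{A short proof of the estimate for $(A,B)$-exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the square root estimate of Katz and Fu--Wan for $(A,B)$-exponential sums, with the same constant and with no condition on $A+B$. A deformation on a $\mathbb P^n$-bundle over $\mathbb P^1$ separates the variables and computes one Euler characteristic. This number controls all the slopes of a sheaf on $\Gm$, also in the degenerate cases. Newton polytopes, the theorem of Denef--Loeser, perverse sheaves and the Fourier transform are not used.
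\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite field $k$ of order $q$ and characteristic $p$, a nontrivial additive character $\psi$ of $k$, and any multiplicative character $\chi$ of $k^*$. Write $x=(x_1,\ldots,x_n)$, and let $h_i$ denote the homogeneous part of degree $i$ of a polynomial $h(x)$. Throughout, $f\in k[x]$ is a \emph{Deligne polynomial} of degree $d\geq1$. This means that $p\nmid d$ and that $f_d=0$ is smooth in $\mathbb P^{n-1}$. Given positive integers $A$ and $B$, a polynomial $g\in k[x]$ of degree $<d$, and a polynomial $P\in k[s]$ of degree $\leq B$, put
$$G(t,x)=t^Af(x)+g(x)+P(1/t),\qquad S(G,\chi)=\sum_{t\in k^*}\sum_{x\in k^n}\chi(t)\psi\big(G(t,x)\big).$$
Deligne's theorem bounds each inner sum by $(d-1)^nq^{n/2}$. The problem is to obtain square root cancellation in $t$ as well. Katz \cite{K} solved it when $p\nmid A+B$, and Fu and Wan \cite[Theorem 0.1 and Corollary 2.3]{FW} removed this restriction.

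\begin{theorem}\label{I}
If $p\nmid AB$, $\deg P=B$ and $\deg g<\frac{Bd}{A+B}$, then
$$|S(G,\chi)|\leq (A+B)(d-1)^nq^{(n+1)/2}.$$
\end{theorem}

A companion result allows $P$ to have smaller degree. In \cite[Theorem 0.2]{FW} it is stated for affine Dwork regular $f$, a condition which implies the smoothness assumed here.

\begin{theorem}\label{II}
The same estimate holds if $p\nmid AB$, $\deg P\leq B$, $\deg g<\frac{Bd}{A+B}$, and the affine hypersurface $f=0$ is smooth.
\end{theorem}

Fu and Wan first treat the case where $f$ is affine Dwork regular and $\deg P=B$. There $G$ is non-degenerate for its Newton polytope, and they apply the toric theorem of Denef--Loeser \cite[Theorem 9.2]{DL}, together with a Kummer covering to handle $\chi$. Following Katz, they then bound the Betti number in the remaining cases by specializing a perverse Fourier transform, and they use a weight argument to kill the top cohomology. Wan and Zhang \cite{WZ} have since obtained general Betti number bounds by specializing perverse sheaves.

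We replace these steps by a direct computation of slopes. Put $\delta=Bd/(A+B)$ and suppose only that $\deg g\leq\delta$. Let $c$ be the coefficient of $s^B$ in $P$, and define
$$f^*=f_d+g_\delta+c,$$
where $g_\delta=0$ if $\delta$ is not an integer. The polynomial $f^*$ plays at $t=0$ the role that $f$ plays at $t=\infty$. Let $\pi:\Gm\times\mathbb A^n\to\Gm$ be the projection, let $\mathcal L_\psi$ be the Artin--Schreier sheaf, and set $\mathcal F=R^n\pi_!G^*\mathcal L_\psi$.

\begin{theorem}\label{III}
Suppose that $p\nmid AB$ and $\deg g\leq\delta$.

(i) The slopes of $\mathcal F$ at $\infty$ are $\leq A$. They all equal $A$ if $f=0$ is smooth.

(ii) The slopes of $\mathcal F$ at $0$ are $\leq B$. They all equal $B$ if $f^*=0$ is smooth.
\end{theorem}

The estimate follows as soon as one of the two hypersurfaces is smooth (Corollary \ref{cor}). This proves Theorems \ref{I} and \ref{II} together. It also gives purity and the exact Betti number when both are smooth, and it allows the boundary value $\deg g=\delta$. We do not treat the further results of \cite{FW} on other constants and on Newton polygons.

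Apart from standard facts of \'etale cohomology, we use only Deligne's theorem on the inner sums and his theorem on weights over a curve. Two ideas are borrowed. Deforming a sum to a diagonal one, by checking that the family is locally a product along the boundary, is Deligne's method (\cite[\S8]{D1}, \cite[3.7]{D2}; see also \cite[Chapter 5]{KSE}). Perturbing $G$ by $at^A$ or $bt^{-B}$ is due to Katz, whose work we quote through \cite{FW}. What we add is a compactification on which Deligne's method applies directly, whatever $A+B$ is, and the observation that making both perturbations at once determines the slopes.

Section 1 computes the total Swan conductor of $\mathcal F$ when both hypersurfaces are smooth. Section 2 deduces the three theorems.

\section{Smooth case}

Fix a prime $\ell\neq p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. Write $r=(d-1)^n$, write $\mathcal L(h)=h^*\mathcal L_\psi$ for a regular function $h$, and let $\mathcal K_\chi$ be the Kummer sheaf of $\chi$. From now on we assume $p\nmid AB$ and $\deg g\leq\delta$. Cohomology is taken over $\bar k$, and until Corollary \ref{cor} the coefficients of $f,g,P$ may lie in $\bar k$. We use the following known results.

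\begin{itemize}
\item[(D)] For a family $h$ of Deligne polynomials of degree $d$ over a base $T$, with projection $\pi:T\times\mathbb A^n\to T$, we have $R^i\pi_!\mathcal L(h)=0$ for $i\neq n$, and $R^n\pi_!\mathcal L(h)$ is lisse of rank $r$ and pure of weight $n$ \cite[3.7.2.3, 3.7.3]{D2}. This applies to $\mathcal F$, since $\deg g<d$.

\item[(LA)] For varieties $Y$ and $S$ over $\bar k$, a constructible sheaf on $Y\times S$ pulled back from $Y$ is locally acyclic over $S$. Local acyclicity is local for the \'etale topology. For a proper morphism, the higher direct images of a locally acyclic constructible sheaf are lisse \cite[Th.\ finitude, 2.16 and Appendice]{SGA}. (Our sheaves are defined over $\mathbb Z_\ell[\zeta_p]$, and these statements are applied modulo powers of $\ell$.)

\item[(S)] The slopes of a representation of an inertia group are those of its irreducible constituents, each of which has a single slope. Their sum, with multiplicities, is the Swan conductor $\Sw$. If $M$ has the single slope $\lambda$ and $L$ has rank one and slope $\mu$, then the slopes of $M\otimes L$ are $\leq\max(\lambda,\mu)$, with equality if $\lambda\neq\mu$. The sheaf $\mathcal K_\chi$ has slope $0$ at $0$ and $\infty$. For $p\nmid m$, the sheaf $\mathcal L(h)$ has slope $m$ at a pole of $h$ of order $m$, and pull-back by $[m]:u\mapsto u^m$ multiplies slopes at $0$ and $\infty$ by $m$ \cite[Chapter 1]{GKM}.

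\item[(GOS)] A lisse sheaf $\mathcal E$ on $\Gm$ satisfies the Grothendieck--Ogg--Shafarevich formula $\chi_c(\Gm,\mathcal E)=-\Sw_0(\mathcal E)-\Sw_\infty(\mathcal E)$ \cite[2.3.1]{GKM}.
\end{itemize}

\begin{lemma}\label{smooth}
Among the polynomials $h\in\bar k[x]$ with leading form $f_d$, those for which $h=0$ is smooth form a Zariski open set. This set contains $f_d+a$ for all $a\neq0$. For any $h$ with leading form $f_d$, it contains $h+a$ for all but finitely many $a\in\bar k$.
\end{lemma}

\begin{proof}
The projective closure of $h=0$ is always smooth at infinity, and smoothness of a projective hypersurface is an open condition. By Euler's identity, the partial derivatives of $f_d$ have no common zero other than $x=0$, which gives the second assertion. For the same reason, the closure in $\mathbb P^n$ of the critical locus of $h$ misses the hyperplane at infinity. So this locus is finite, and $h$ has finitely many critical values.
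\end{proof}

\begin{lemma}\label{acyclic}
Let $S$ be a smooth variety over $\bar k$ and let $m$ be a positive integer prime to $p$. Let $\phi\in\mathcal O(S)[z,x]$ be such that $\phi-f_d(x)$ has degree $<d$ in $x$, and such that the hypersurface $\phi(0,x)=0$ is smooth at every value of the parameter in $S(\bar k)$. Then the extension by zero of $\mathcal L(z^{-m}\phi)$ from $\Gm\times\mathbb A^n\times S$ to $\mathbb A^1\times\mathbb P^n\times S$ is locally acyclic over $S$.
\end{lemma}

\begin{proof}
On $\Gm\times\mathbb A^n\times S$ the sheaf is \'etale locally constant, so (LA) applies there. Let $Q$ be a closed point of the boundary. If $Q$ is off the hyperplane at infinity, use the coordinates $z,x_1,\ldots,x_n$ relative to $S$. Otherwise, after renumbering the $x_i$, use the coordinates $z$, $w=1/x_1$ and $\xi_i=x_i/x_1$ $(i\geq2)$. In the latter case $w^d\phi$ is regular at $Q$, and
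$$w^d\phi\equiv f_d(1,\xi_2,\ldots,\xi_n)\pmod w.$$
Near $Q$ write $z^{-m}\phi=h/\mu$ as follows:
$$\begin{array}{l|c|c}
\text{position of }Q&h&\mu\\ \hline
z=0,\ x\in\mathbb A^n&\phi&z^m\\
z=0,\ w=0&w^d\phi&z^mw^d\\
z\neq0,\ w=0&z^{-m}w^d\phi&w^d
\end{array}$$
In each row $h$ is regular at $Q$, and the boundary is given near $Q$ by $\mu=0$.

Suppose $h(Q)=0$. In the first row some $\partial h/\partial x_i$ is nonzero at $Q$, because $\phi(0,x)=0$ is smooth. In the other two rows some $\partial h/\partial\xi_i$ is nonzero at $Q$, because $f_d=0$ is smooth in $\mathbb P^{n-1}$. Replace that coordinate $x_i$ or $\xi_i$ by $h$.

Suppose $h(Q)\neq0$. Since $p\nmid md$, the function $h$ has an $m$-th and a $d$-th root on an \'etale neighborhood of $Q$. Replace $z$ by $zh^{-1/m}$ in the first row, and $w$ by $wh^{-1/d}$ in the other two. The coordinate being replaced vanishes at $Q$, so its differential at $Q$ is only multiplied by a nonzero constant.

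In both cases the new coordinates define an \'etale $S$-morphism from an \'etale neighborhood of $Q$ to $\mathbb A^{n+1}\times S$. In these coordinates $z^{-m}\phi$ is a Laurent monomial with coefficient $1$, and the boundary is a union of coordinate hyperplanes. So the sheaf is locally pulled back from $\mathbb A^{n+1}$, and (LA) applies.
\end{proof}

\begin{proposition}\label{swan}
If $f=0$ and $f^*=0$ are both smooth, then
$$\Sw_0(\mathcal F)+\Sw_\infty(\mathcal F)=(A+B)r.$$
\end{proposition}

\begin{proof}
Put $U=\Gm\times\mathbb A^n$ and $H(u,x)=G(u^d,x)$. By proper base change, (D), (GOS) and (S),
\begin{equation}\label{euler}
\chi_c(U,\mathcal L(H))=(-1)^n\chi_c(\Gm,[d]^*\mathcal F)=(-1)^{n+1}d\big(\Sw_0(\mathcal F)+\Sw_\infty(\mathcal F)\big).
\end{equation}
Keep $f_d$ fixed. The triples $(f,g,P)$ with this leading form, with $\deg g\leq\delta$ and with $\deg P\leq B$ form an affine space. Let $S$ be the subset where $f=0$ and $f^*=0$ are smooth. By Lemma \ref{smooth} it is open, hence connected, and it contains $(f_d+1,0,s^B)$. We claim that $\chi_c(U,\mathcal L(H))$ is constant on $S$.

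Put $z=1/u$ and $y=u^{A+B}x$. Both $(z,x)$ and $(u,y)$ are coordinates on $U$, and
\begin{align*}
H&=z^{-Ad}\Big(f(x)+z^{Ad}g(x)+z^{Ad}P(z^d)\Big),\\
H&=u^{-Bd}\Big(\sum_{i\leq d}u^{(A+B)(d-i)}f_i(y)+\sum_{i\leq\delta}u^{Bd-(A+B)i}g_i(y)+u^{Bd}P(u^{-d})\Big).
\end{align*}
The two expressions in large parentheses are polynomials, with leading form $f_d$ in $x$ and in $y$ respectively. The first equals $f(x)$ at $z=0$, and the second equals $f^*(y)$ at $u=0$. So they satisfy the hypotheses of Lemma \ref{acyclic} over $S$, with $m=Ad$ and $m=Bd$.

Each of the two coordinate systems embeds $U$ in a copy of $\mathbb A^1\times\mathbb P^n$. The change of coordinates is linear in $x$, so it extends to $\Gm\times\mathbb P^n$ and glues the two copies into a $\mathbb P^n$-bundle $X$ over $\mathbb P^1$. By Lemma \ref{acyclic}, applied to each copy, the extension by zero of $\mathcal L(H)$ from $U\times S$ to $X\times S$ is locally acyclic over $S$. Since $X$ is proper, its higher direct images on $S$ are lisse. Their stalks are the groups $H^i_c(U,\mathcal L(H))$, and the claim follows.

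We may therefore compute at $(f_d+1,0,s^B)$, where
$$H=f_d(u^Ax)+u^{Ad}+u^{-Bd}.$$
In the coordinates $(u,u^Ax)$ the variables are separated. The K\"unneth formula, (D) and (GOS) give
$$\chi_c(U,\mathcal L(H))=\chi_c\big(\mathbb A^n,\mathcal L(f_d)\big)\,\chi_c\big(\Gm,\mathcal L(u^{Ad}+u^{-Bd})\big)=(-1)^{n+1}r(A+B)d.$$
Comparison with (\ref{euler}) proves the proposition.
\end{proof}

\section{General case}

The next lemma is standard; compare \cite[8.5.7]{GKM}.

\begin{lemma}\label{twist}
Let $M$ be a representation of the inertia group at $z=0$, and let $m$ be a positive integer prime to $p$. For all but finitely many $a\in\bar k$, every slope of $M\otimes\mathcal L(az^{-m})$ is $\geq m$.
\end{lemma}

\begin{proof}
We may assume that $M$ is irreducible. Suppose that $M\otimes\mathcal L(az^{-m})$ has slope $<m$ for some $a$. For $a'\neq a$, tensoring it with $\mathcal L((a'-a)z^{-m})$ gives slope exactly $m$, by (S). So there is at most one exceptional $a$.
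\end{proof}

\begin{proof}[Proof of Theorem \ref{III}]
Let $a,b\in\bar k$. Adding $at^A+bt^{-B}$ to $G$ replaces $f$ by $f+a$ and $f^*$ by $f^*+b$. By the projection formula, it replaces $\mathcal F$ by $\mathcal F\otimes\mathcal L(at^A)\otimes\mathcal L(bt^{-B})$. Now $\mathcal L(at^A)$ is unramified at $0$, and $\mathcal L(bt^{-B})$ is unramified at $\infty$. So Proposition \ref{swan} gives
\begin{equation}\tag{$*$}\label{sum}
\Sw_\infty\big(\mathcal F\otimes\mathcal L(at^A)\big)+\Sw_0\big(\mathcal F\otimes\mathcal L(bt^{-B})\big)=Ar+Br
\end{equation}
whenever $f+a=0$ and $f^*+b=0$ are smooth.

By Lemmas \ref{smooth} and \ref{twist}, we can choose $(a,b)$ so that both hypersurfaces are smooth, the $r$ slopes of $\mathcal F\otimes\mathcal L(at^A)$ at $\infty$ are $\geq A$, and the $r$ slopes of $\mathcal F\otimes\mathcal L(bt^{-B})$ at $0$ are $\geq B$. By (\ref{sum}), all these inequalities are equalities. Tensoring back with $\mathcal L(-at^A)$ and $\mathcal L(-bt^{-B})$ respectively, we see from (S) that the slopes of $\mathcal F$ are $\leq A$ at $\infty$ and $\leq B$ at $0$.

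If $f^*=0$ is smooth, then (\ref{sum}) also holds for the pair $(a,0)$. Its first term is $Ar$, so $\Sw_0(\mathcal F)=Br$, and every slope at $0$ equals $B$. If $f=0$ is smooth, the pair $(0,b)$ shows in the same way that every slope at $\infty$ equals $A$.
\end{proof}

\begin{corollary}\label{cor}
Let $G$ be defined over $k$, with $p\nmid AB$ and $\deg g\leq\frac{Bd}{A+B}$. Suppose that at least one of the hypersurfaces $f=0$ and $f^*=0$ is smooth. Put $V^i=H^i_c(\Gm\times\mathbb A^n,\pi^*\mathcal K_\chi\otimes\mathcal L(G))$.

(i) $V^i=0$ for $i\neq n+1$, and $\dim V^{n+1}\leq(A+B)(d-1)^n$.

(ii) If both hypersurfaces are smooth, then $V^{n+1}$ has dimension $(A+B)(d-1)^n$ and is pure of weight $n+1$.

(iii) $|S(G,\chi)|\leq(A+B)(d-1)^nq^{(n+1)/2}$.
\end{corollary}

\begin{proof}
Let $\mathcal E=\mathcal F\otimes\mathcal K_\chi$. By (D) and the projection formula, $\mathcal E$ is lisse and pure of weight $n$, and $V^i=H^{i-n}_c(\Gm,\mathcal E)$. By (S), it has the same slopes as $\mathcal F$.

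(i) We have $H^0_c(\Gm,\mathcal E)=0$, as $\mathcal E$ is lisse on an affine curve. By Theorem \ref{III}, at one of the points $0,\infty$ all slopes of $\mathcal E$ are positive. So $\mathcal E$ has no nonzero geometrically constant quotient, that is, $H^2_c(\Gm,\mathcal E)=0$. Then (GOS) and Theorem \ref{III} give
$$\dim H^1_c(\Gm,\mathcal E)=\Sw_0(\mathcal F)+\Sw_\infty(\mathcal F)\leq(A+B)r.$$

(ii) Equality holds here by Proposition \ref{swan}. All slopes at both points are positive, so $j_!\mathcal E=j_*\mathcal E$ for $j:\Gm\hookrightarrow\mathbb P^1$. Hence $V^{n+1}=H^1(\mathbb P^1,j_*\mathcal E)$, which is pure of weight $n+1$ by \cite[3.2.3]{D2}.

(iii) By (i) and the trace formula, $S(G,\chi)$ is $(-1)^{n+1}$ times the trace of Frobenius on $H^1_c(\Gm,\mathcal E)$. The eigenvalues have absolute value $\leq q^{(n+1)/2}$ by \cite[3.3.1]{D2}, and there are at most $(A+B)r$ of them.
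\end{proof}

\begin{proof}[Proof of Theorems \ref{I} and \ref{II}]
In Theorem \ref{I} we have $g_\delta=0$ and $c\neq0$. So $f^*=f_d+c$, and $f^*=0$ is smooth by Lemma \ref{smooth}. In Theorem \ref{II}, $f=0$ is smooth by hypothesis. In both cases Corollary \ref{cor}(iii) applies.
\end{proof}

\begin{thebibliography}{GKM}

\bibitem[D1]{D1} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem[D2]{D2} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[SGA]{SGA} P. Deligne et al., \emph{Cohomologie \'etale (SGA $4\frac12$)}, Lecture Notes in Math. 569, Springer, 1977.

\bibitem[DL]{DL} J. Denef and F. Loeser, \emph{Weights of exponential sums, intersection cohomology, and Newton polyhedra}, Invent. Math. 106 (1991), 275--294.

\bibitem[FW]{FW} L. Fu and D. Wan, \emph{On Katz's $(A,B)$-exponential sums}, arXiv:2003.08796 (numbering of the version of March 2020).

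\bibitem[K]{K} N. M. Katz, \emph{On a question of Browning and Heath-Brown}, in Analytic Number Theory: Essays in Honour of Klaus Roth, Cambridge Univ. Press, 2009.

\bibitem[KSE]{KSE} N. M. Katz, \emph{Sommes exponentielles}, Ast\'erisque 79, Soc. Math. France, 1980.

\bibitem[GKM]{GKM} N. M. Katz, \emph{Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Ann. of Math. Studies 116, Princeton Univ. Press, 1988.

\bibitem[WZ]{WZ} D. Wan and D. Zhang, \emph{Betti number bounds for varieties and exponential sums}, arXiv:2501.12623.

\end{thebibliography}

\end{document}
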